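# A short explicit construction of embedded minimal disks with prescribed curvature blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman and White proved that every closed subset of the axis of a solid cylinder is the curvature blow-up set of a sequence of properly embedded minimal disks, and they described the limit lamination. We give a short proof of their full theorem. One integral formula turns any 1-Lipschitz function into Weierstrass data. Applied to truncations of the distance to the closed set, it gives both the disks and the non-flat leaves of their limit. All estimates are elementary calculus.

## 1. Introduction

Write $\mathbb R^3=\mathbb C\times\mathbb R$, with cylindrical coordinates $(re^{i\theta},z)$. Let $B\subset\mathbb C$ be the open unit disk. We identify the vertical axis $Z$ with $\mathbb R$, and take boundaries of subsets of $Z$ relative to $Z$.

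**Theorem** (Hoffman–White [HW1]). *Let $C=B\times(a,b)$, where $-\infty\le a<b\le\infty$, and let $K$ be a relatively closed subset of $Z\cap C$. There are minimal disks $D_n$, properly embedded in $C$, with the following properties.*

1. *Their curvatures are uniformly bounded on compact subsets of $C\setminus K$ and blow up at each point of $K$.*
2. *They converge to a lamination of $C\setminus K$ whose leaves are as follows.*
   - *(i) For each $p\in K$, the punctured disk $\Pi_p=(B\setminus\{0\})\times\{p\}$.*
   - *(ii) For each component $J$ of $(Z\cap C)\setminus K$, a leaf $M_J$ properly embedded in $B\times J$. It contains $J$ and is invariant under rotation by $\pi$ about $Z$. Each of the two components of $M_J\setminus J$ is an infinitely-sheeted multigraph over $B\setminus\{0\}$ on which $\partial z/\partial\theta>0$.*
3. *The lamination extends smoothly to a lamination of $C\setminus\partial K$, but does not extend smoothly to any point of $C\cap\partial K$.*

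### Previous results

Colding and Minicozzi [CM1] treated the case of one point, Dean [D] a finite set, and Khan [Kh] a segment. For general closed sets there are three approaches.

- **Variational.** Hoffman and White [HW1] solve Plateau problems by a continuity argument with barriers. To control the solutions and their limit, they use interior and boundary maximum principles, Radó's theorem, curvature estimates for graphs, Osserman's curvature estimate, Bers's removable singularity theorem and a Jacobi field argument. In [HW2] they develop this approach into a general theory of $\theta$-graphs.
- **Weierstrass representation.** Kleene [K1] treats a bounded cylinder. He chooses nested nets in $K$ and sums model functions over them with geometrically decaying weights. The main difficulty is to show that the disks reach a fixed distance from the axis, which takes an induction over scales and an infinite product. The curvature bound off the axis comes from Heinz's estimate.
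- **Perturbation.** Kleene [K2] later obtained arbitrary compact singular sets by PDE methods, starting from helicoids with a varying scale.

### What is new

The contribution of this paper is the proof. Its new ingredient is formula (2) below: we spread poles continuously along the graph of a Lipschitz function $\delta$ and its mirror image, and obtain a holomorphic function comparable to $\delta^{-3}$. The estimates use only the Lipschitz condition, so the structure of $K$ plays no role in them. They also allow $\delta$ to vanish, so a single proposition describes both $D_n$ and $M_J$. There is no boundary value problem, no net or induction over scales, and no appeal to an a priori curvature estimate or a removable singularity theorem.

Several ideas are borrowed. The Weierstrass data $(e^{ih},dw)$ on a thin domain, and the study of horizontal slices, come from [CM1]. The kernel $(w^2+\epsilon^2)^{-2}$ is used in [K1], which builds on [Kh]. Prescribing a scale function is the viewpoint of [K2]. Writing $\theta$ as a function of $(r,z)$, and the short argument for statement 3, come from [HW1, HW2]. Formula (2) is a holomorphic relative of the classical regularized distance [S, Ch. VI].

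Apart from textbook facts, we quote only the standard compactness theorem for surfaces of bounded curvature, which [HW1] also uses.

**Compactness** ([CM2, Appendix B]; see also [BT, §3]). *Let $S_n$ be properly embedded minimal surfaces in an open set $W\subset\mathbb R^3$, with curvatures uniformly bounded on each compact subset of $W$. Then a subsequence converges to a lamination of $W$ with minimal leaves. In particular, the union of the leaves is closed in $W$, the subsequence converges to it locally in the Hausdorff sense, and the tangent planes converge as well.*

## 2. The Weierstrass data

Let $\delta:\mathbb R\to[0,1]$ be 1-Lipschitz, and put $N=10^5$. Where $\delta>0$, define
$$\lambda=N^5\delta^{-3},\qquad Y=N^{-3}\delta^2 .$$
The surface will twist at a rate comparable to $\lambda$, and its parameter domain will have half-width $Y$. The exponents are chosen so that
$$NY/\delta\le1,\qquad N\lambda Y^2/\delta=1,\qquad \lambda^2Y^3=N. \tag{1}$$
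Throughout, $w=x+iy$, and $\delta,\lambda,Y$ are evaluated at $x$ unless an argument is shown. On the open set $U=\{|y|<\delta(x)/2\}$ define
$$f(w)=25N^5\int_{-\infty}^{\infty}\frac{dt}{\big((w-t)^2+\delta(t)^2\big)^2}. \tag{2}$$

**Lemma.** *The function $f$ is holomorphic on $U$ and real on $U\cap\mathbb R$. For $w\in U$,*
$$f(x)\ge2\lambda,\qquad |f(w)|\le N\lambda,\qquad |f'(w)|\le N\lambda/\delta .$$

*Proof.* The integrand is $(w-\tau)^{-2}(w-\bar\tau)^{-2}$, where $\tau=t+i\delta(t)$. Both $|w-\tau|$ and $|w-\bar\tau|$ are at least $|x-t|$. Both are also at least $\delta(t)-|y|\ge\delta(x)/2-|x-t|$. Hence both are at least
$$m(t)=\max\{|x-t|,\ \delta(x)/4\}.$$
So the integrand is bounded in modulus by $m^{-4}$, and its $w$-derivative by $4m^{-5}$. The integral therefore converges locally uniformly, and $f$ is holomorphic. The two upper bounds follow from
$$25\int m^{-4}\,dt=\tfrac{200}{3}(4/\delta)^3\le N\delta^{-3},\qquad 25\int 4m^{-5}\,dt=250\,(4/\delta)^4\le N\delta^{-4}.$$

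For $w=x$ the integrand is positive. On the interval $|t-x|\le\delta(x)$ we have $\delta(t)\le2\delta(x)$, so there the integrand is at least $1/(25\,\delta(x)^4)$. This gives $f(x)\ge2\lambda$. ∎

Let $I$ be a component of $\{\delta>0\}$. On the simply connected set $U_I=U\cap\{x\in I\}$, let $h=u+iv$ be any primitive of $f$ that is real on $I$. Since $h(\bar w)=\overline{h(w)}$, the function $u$ is even in $y$ and $v$ is odd. Put
$$\Omega=\{x\in I,\ |y|\le Y(x)\}\subset U_I .$$
We have $u_y=-\operatorname{Im}f$ and $v_y=\operatorname{Re}f$. By the Lemma, $|f(w)-f(x)|\le N\lambda|y|/\delta$, and $f(x)\ge 2\lambda$ is real. Thus (1) gives
$$|u-h(x)|\le\frac{N\lambda Y^2}{2\delta}=\frac12,\qquad v_y\ge2\lambda-\frac{N\lambda Y}{\delta}\ge\lambda\qquad\text{on }\Omega. \tag{3}$$

## 3. The disk

Define $X:U_I\to\mathbb C\times\mathbb R$ by
$$X=(P,x),\qquad P(x,y)=\int_0^y e^{iu(x,s)}\cosh v(x,s)\,ds .$$
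Up to a rigid motion, this is the Weierstrass representation with data $(e^{ih},dw)$. We check its properties directly. We have
$$P_y=e^{iu}\cosh v,\qquad P_x=ie^{iu}\sinh v. \tag{4}$$
Indeed, the two sides of the second identity vanish at $y=0$, and they have the same $y$-derivative by the Cauchy–Riemann equations. The same equations give $P_{xx}+P_{yy}=0$. By (4), $X$ is conformal with metric $\cosh^2v\,|dw|^2$. So $X$ is a minimal immersion.

Its Gauss curvature is $-(\Delta\log\cosh v)/\cosh^2v=-|f|^2/\cosh^4v$. Writing $\pm\kappa$ for the principal curvatures and $\nabla z$ for the tangential gradient of the height, we get
$$\kappa=\frac{|f|}{\cosh^2v},\qquad |\nabla z|=\frac1{\cosh v}. \tag{5}$$

**Proposition.** *The surface $\Sigma=X(\Omega)\cap\{r<1\}$ has the following properties.*

*(a) There is a smooth function $\Theta(\rho,z)$, even in $\rho$, with $|\Theta(\rho,z)-h(z)|\le\frac12$ and*
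$$\Sigma=\{(\rho e^{i\Theta(\rho,z)},z):\ -1<\rho<1,\ z\in I\}.$$
*The surface $\Sigma$ is a minimal disk, properly embedded in $B\times I$. It contains $I$ and is invariant under rotation by $\pi$ about $Z$.*

*(b) Each of the two components of $\Sigma\setminus I$ has the form*
$$\{(re^{i\theta},F(r,\theta)):\ 0<r<1,\ \theta\in\mathbb R\}$$
*with $F_\theta>0$. As $\theta\to\pm\infty$, $F$ tends to the ends of $I$, uniformly in $r$.*

*(c) With $\lambda=\lambda(z)$, we have $\kappa\ge2\lambda$ on the axis. Everywhere on $\Sigma$,*
$$\kappa\le\frac{N\lambda}{1+\lambda^2r^2},\qquad |\nabla z|^2\le\frac1{1+\lambda^2r^2}.$$

*Proof.* (a) Write $P=yQ$, where $Q(x,y)=\int_0^1P_y(x,sy)\,ds$ is smooth and even in $y$. By (3) and (4), on $\Omega$ the vector $P_y$ lies in the convex sector
$$\{te^{i\alpha}:\ t>0,\ |\alpha-h(x)|\le\tfrac12\}.$$
Hence so does its average $Q$. Therefore
$$P=\rho e^{i\vartheta},\qquad \rho=y|Q|,\qquad |\vartheta-h(x)|\le\tfrac12,$$
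where $\rho$ is smooth and odd in $y$, and $\vartheta$ is smooth and even in $y$.

Now $\rho_y=\operatorname{Re}(e^{-i\vartheta}P_y)=\cos(u-\vartheta)\cosh v$. Since $|u-\vartheta|\le1$ and $\cos1>\frac12$,
$$\tfrac12\cosh v\le\rho_y\le\cosh v. \tag{6}$$
By (3), $\cosh v\ge v^2/2\ge\lambda^2y^2/2$. Integrating and using (1), we get
$$\rho(x,Y)\ge\frac{\lambda^2Y^3}{12}=\frac N{12}>1 .$$
So $(x,y)\mapsto(\rho,x)$ is a diffeomorphism from $\Omega\cap\{|\rho|<1\}$ onto $(-1,1)\times I$. Let $\Theta$ be $\vartheta$ expressed in these coordinates. It is even in $\rho$ and gives the stated parametrization, from which the symmetry and the inclusion $I\subset\Sigma$ are clear.

This parametrization is an immersion, because $X$ is. It is also the restriction to the flat strip $(-1,1)\times I$ of the homeomorphism $(\zeta,z)\mapsto(\zeta e^{i\Theta(|\zeta|,z)},z)$ of $B\times I$. Hence it is a proper embedding.

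(b) By symmetry it suffices to treat the component $\rho>0$, where $y>0$ and $v>0$. Compute the Jacobian $\operatorname{Im}(\overline{P_y}P_x)$ first from $P=\rho e^{i\Theta(\rho,x)}$ and then from (4). This gives
$$\rho\,\rho_y\,\Theta_z=\sinh v\cosh v,$$
so $\Theta_z>0$.

On $I$ we have $h'\ge\delta^{-3}\ge1$. If $c$ is a finite endpoint of $I$, then $\delta(c)=0$, so also $h'(x)\ge|x-c|^{-3}$. Hence $h$ maps $I$ increasingly onto $\mathbb R$. Since $|\Theta-h|\le\frac12$, each $\Theta(r,\cdot)$ is an increasing diffeomorphism of $I$ onto $\mathbb R$. Let $F(r,\cdot)$ be its inverse. Then $F_\theta>0$, and the bound $|h(F(r,\theta))-\theta|\le\frac12$ gives the uniform limits.

(c) By (3) and (6), $(\sinh v)_y=v_y\cosh v\ge\lambda\rho_y$. Integrating from $y=0$ gives $|\sinh v|\ge\lambda r$, that is,
$$\cosh^2v\ge1+\lambda^2r^2 .$$
On the axis, $v=0$. All three inequalities now follow from (5) and the Lemma. ∎

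## 4. Proof of the Theorem

The set $K'=K\cup(\mathbb R\setminus(a,b))$ is closed in $\mathbb R$. Put
$$\delta(x)=\min\{1,\operatorname{dist}(x,K')\},\qquad \delta_n=\max\{\delta,1/n\},$$
with $\delta\equiv1$ if $K'$ is empty. These functions are 1-Lipschitz, and the components of $\{\delta>0\}$ are exactly the intervals $J$ of the Theorem.

Apply the construction to $\delta_n$, with $I=\mathbb R$, and mark the resulting objects with the subscript $n$. Objects without a subscript belong to $\delta$. By part (a) of the Proposition,
$$D_n=\Sigma_n\cap C$$
is a properly embedded minimal disk in $C$ that contains $Z\cap C$.

**Statement 1.** At $p\in K$, part (c) gives $\kappa_n\ge2\lambda_n(p)\ge n^3$. Since $\delta_n\ge\delta$, part (c) also gives
$$\kappa_n\le\frac{N}{\max\{r,\ N^{-5}\delta(z)^3\}}\qquad\text{on }D_n\setminus K .$$
The right side is independent of $n$, and is finite and continuous on $C\setminus K$.

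**Statement 2: convergence in $B\times J$.** Pick a point $x_J$ in each of the countably many intervals $J$. Pass to a diagonal subsequence along which $e^{ih_n(x_J)}$ converges for every $J$. Given $J$, choose the primitive $h$ of $f$ on $U_J$, real on $J$, so that $e^{ih(x_J)}$ is this limit. Let $M_J$ be the disk that the Proposition assigns to $\delta$, $J$ and $h$. By (a) and (b), it has all the properties listed in 2(ii).

We have $U\subset U_n$, and for $w\in U$ the function $m^{-4}$ from the Lemma dominates the integrand of every $f_n(w)$. So $f_n\to f$ pointwise on $U$. The convergence is locally uniform, because the $f_n$ are holomorphic and $|f_n|\le N\lambda$. Hence $e^{ih_n}\to e^{ih}$, and therefore $X_n\to X$, smoothly on compact subsets of $U_J$.

Over any compact subinterval of $J$, we have $\delta_n=\delta$ for large $n$, so $\Omega_n$ and $\Omega$ coincide there. Thus $D_n\to M_J$ smoothly on compact subsets of $B\times J$.

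**Statement 2: the leaves.** By statement 1 and Compactness, a further subsequence converges to a minimal lamination $\mathcal L$ of $C\setminus K$. We have just seen that $\mathcal L$ coincides with $M_J$ in each $B\times J$.

Fix $p\in K$. By (a), every $D_n$ meets the circle $\{r=\frac12,\ z=p\}$, so $\mathcal L$ meets $\Pi_p$. Let $L$ be any leaf that meets $\Pi_p$, let $q\in L\cap\Pi_p$, and choose $q_n\in D_n$ with $q_n\to q$. Then $\delta_n(z(q_n))\to0$, so $\lambda_n(z(q_n))\to\infty$, while $r(q_n)\to r(q)>0$. By (c), the tangent plane of $L$ at $q$ is horizontal.

So the harmonic function $z-p$ on $L$ has a zero, and each of its zeros is a critical point. A nonconstant harmonic function on a connected surface has only isolated critical points, and has no isolated zeros. Therefore $z\equiv p$ on $L$, and $L$ is an open subset of $\Pi_p$.

The leaves that meet $\Pi_p$ are thus disjoint open subsets of $\Pi_p$, and their union is nonempty and closed in $\Pi_p$. Since $\Pi_p$ is connected, it is a single leaf. Any leaf other than the $\Pi_p$ avoids all heights in $K$. It therefore lies in a single $B\times J$, and so equals $M_J$.

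**Statement 3.** Near an interior point of $K$ in $Z$, the lamination is the foliation by horizontal planes with the axis removed. Filling in the punctures extends $\mathcal L$ smoothly to $C\setminus\partial K$.

A point $p\in C\cap\partial K$ is a limit of points of $\Pi_p$, where the tangent planes of $\mathcal L$ are horizontal. It is also a limit of points of $(Z\cap C)\setminus K$, where the tangent planes contain $Z$. So $\mathcal L$ does not extend smoothly to $p$. ∎
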